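\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\smallop}{\mathfrak{o}_{\mathbf{P}}}
\newcommand{\bigop}{\mathcal{O}_{\mathbf{P}}}
\newcommand{\seq}{\mathsf{seq}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\err}{\mathsf{err}}
\DeclareMathOperator{\lrt}{\mathsf{lrt}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
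\theoremstyle{remark}
\newtheorem{assumption}{Assumption}

\begin{document}

\title[A short proof of exact risk asymptotics]{Convex constrained least squares with Gaussian design: a short proof of the exact risk asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a signal $\mu_0$ in a closed convex set $K\subset\R^n$ is estimated by constrained least squares from $m$ noisy Gaussian measurements. Han proved that, under a non-degeneracy condition, the normalized squared error is asymptotic to the solution $r_n^2$ of a fixed point equation in the Gaussian sequence model, whenever $r_n^2$ is bounded and exceeds $1/m$ by more than a logarithmic factor.

We give a short, self-contained proof of this theorem in full generality. It compares the expected minimum of the residual norm with that of a perturbed objective. The only tools are Gordon's inequality for expectations, the variance bound for Lipschitz functions of a Gaussian vector, and the variational inequality for a convex projection.

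The same argument removes the logarithmic factor. For errors with four moments, it shows that the normalized error of the least squares estimator is $r_n+\bigop(m^{-1/2})$, and this order is optimal.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Suppose we observe
\begin{align}\label{model}
Y=X\mu_0+\xi\in\R^m,
\end{align}
where the $m\times n$ matrix $X$ has independent $\mathcal N(0,1/n)$ entries, the errors $\xi_i$ are i.i.d.\ with mean zero and variance $\sigma^2$, and $\mu_0$ lies in a known closed convex set $K\subset\R^n$. This paper concerns the error of the constrained least squares estimator (LSE) $\hat\mu$, which minimizes $\norm{Y-X\mu}^2$ over $\mu\in K$, exactly or approximately.

Without noise, recovery of $\mu_0$ is governed by the statistical dimension $\delta_{T_K(\mu_0)}$ of the tangent cone of $K$ at $\mu_0$ \cite{ALMT14}. The same number gives the risk in the limit $\sigma\downarrow0$ \cite{OTH13}. For fixed $\sigma>0$, exact formulas for regularized estimators were first obtained with $m$ proportional to $n$; see \cite{BM12,TAH18,MM21,CMW23}. Han \cite{Han23} treated an arbitrary $K$ at a fixed noise level, with no such restriction and with a risk that may tend to zero. His theorem transfers risk calculations from the sequence model to \eqref{model}; see \cite{Sha26} for a recent application. Our aim is to give it a short proof.

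\subsection{Risk asymptotics}

Let $\Pi_K$ be the Euclidean projection onto $K$, and let $h\sim\mathcal N(0,I_n)$. In the sequence model $y=\mu_0+\omega h$, the LSE is $\hat\mu_K^{\seq}(\omega)\equiv\Pi_K(y)$. Let $r_n>0$ solve
\begin{align}\label{eq:fixed}
\E\norm{\hat\mu_K^{\seq}(\omega_n)-\mu_0}^2=nr_n^2,\qquad
\omega_n\equiv\sqrt{\frac{r_n^2+\sigma^2}{m/n}}.
\end{align}
Put $\mathfrak L_n\equiv\log(1+\delta_{T_K(\mu_0)})+\log\log(16n)$. If $r_n$ is bounded, $m\gg\mathfrak L_n$, and the non-degeneracy condition (R2) below holds, then \cite[Theorem 2.2]{Han23} gives
\begin{align}\label{eq:han}
n^{-1}\norm{\hat\mu-\mu_0}^2=(1+\smallop(1))\,r_n^2+\bigop(\mathfrak L_n/m).
\end{align}
Theorem \ref{thm:main} recovers this with two improvements: $m\to\infty$ suffices, and $\mathfrak L_n$ may be replaced by any divergent sequence. We deduce it from a finite sample bound, Theorem \ref{thm:finite}.

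\subsection{Proof techniques}

The proof in \cite{Han23} uses the convex Gaussian min-max theorem to pass from the primal optimization problem (PO) to an auxiliary one (AO). Most of the work comes afterwards. The AO is reduced to a random saddle point problem in two variables. Its analysis needs monotonicity and stability properties of several processes indexed by the noise level, exponential inequalities for them, a concentration bound uniform in the noise level (the source of $\mathfrak L_n$), and a second fixed point equation conditional on $\xi$; see \cite[Sections 4--6 and 9]{Han23}.

We also start from a Gaussian comparison. Two observations then replace all of these steps.
\begin{enumerate}
\item \emph{Expectations suffice.} Subtract from the objective a small multiple of $(n^{-1/2}\norm{\mu-\mu_0}-r_n)^2$. The resulting drop in the minimum is non-negative, so Markov's inequality controls it by a difference of two expected minima. The extra scalar Gaussian term in Gordon's inequality costs only $\mathcal O(1/m)$ here: one part of it has mean zero, and the perturbation absorbs the rest.
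\item \emph{The AO need not be solved.} The variational inequality for the projection, at the single deterministic noise level $\omega_n$, bounds the auxiliary objective from below by an explicit function of $\norm{\mu-\mu_0}$. The bound is an equality at the projection itself.
\end{enumerate}

Several ingredients are borrowed. The comparison inequality is Gordon's \cite{Gor85}. Applying it a second time, to the dual problem, is due to Stojnic \cite{Sto13}. That method was developed in \cite{OTH13,TOH15,TAH18}, where one also finds the use of the unsquared residual and localization by convexity. Testing the AO at the sequence model estimator, and using curvature around that point, is the approach of \cite{MM21,CMW23} to the Lasso. For general convex sets, a reduction to a function of the radius appears in \cite{Cha14} for the sequence model, and in \cite{ZKSS21} for Gaussian design, in terms of local Gaussian widths. Concentration of the sequence model error through its Lipschitz property is from \cite{vdGW17}. Perturbing an objective to learn about its minimizer is a standard device. We have not found in earlier work the comparison of expected minima with an $\mathcal O(1/m)$ loss described in (1).

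\subsection{Organization}

Section \ref{sec:theory} states the results. Section \ref{sec:seq} contains the two facts about projections that we need. The main proof is outlined in Section \ref{sec:outline} and given in Section \ref{sec:proof}. Section \ref{sec:remaining} shows that $r_n$ is well defined. Appendix \ref{sec:tools} states the two Gaussian inequalities and includes the short proof of Gordon's. No result of \cite{Han23} is used.

\subsection{Notation}

We write $\norm{\cdot}$ for the Euclidean norm, $x\wedge y$ and $x\vee y$ for the minimum and maximum, and $x_\pm\equiv(\pm x)\vee0$. Limits are taken as $n\to\infty$. The triple $(m,\mu_0,K)$ may depend on $n$, while $\sigma$ is fixed. The symbols $\smallop$ and $\bigop$ denote orders in probability.

\section{Theory}\label{sec:theory}

\subsection{Assumptions and further notation}

\begin{assumption}\label{as:design}
The entries of $X$ are i.i.d.\ $\mathcal N(0,1/n)$. The vector $\xi$ is independent of $X$, and its coordinates are i.i.d.\ from a fixed law with mean $0$ and variance $\sigma^2\in(0,\infty)$.
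\end{assumption}

\begin{assumption}\label{as:K}
The set $K\subset\R^n$ is closed and convex, and $\mu_0\in K$.
\end{assumption}

We leave aside the trivial case $K=\{\mu_0\}$, in which the error is zero. Following \cite{Han23}, with $y=\mu_0+\omega h$, define the estimation error and the likelihood ratio test (LRT) statistic by
\begin{align*}
\err(\omega)\equiv\norm{\Pi_K(y)-\mu_0}^2,\qquad
\lrt(\omega)\equiv\norm{y-\mu_0}^2-\norm{y-\Pi_K(y)}^2,
\end{align*}
and let $\delta_K\equiv\lim_{\omega\uparrow\infty}\omega^{-2}\E\norm{\Pi_K(\omega h)}^2$. The empirical noise level and the excess loss are
\begin{align*}
\sigma_m\equiv\frac{\norm{\xi}}{\sqrt m},\qquad
\Delta(\mu)\equiv\frac1m\norm{Y-X\mu}^2-\inf_{\nu\in K}\frac1m\norm{Y-X\nu}^2.
\end{align*}

\subsection{The fixed point equation}

The following is \cite[Proposition 2.1-(1)]{Han23}. It serves only to define $r_n$, and is reproved in Section \ref{sec:remaining}.

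\begin{proposition}\label{prop:fixed}
Equation \eqref{eq:fixed} has exactly one solution $r_n\in(0,\infty)$ if $m>\delta_K$, and none otherwise.
\end{proposition}

\subsection{Abstract results}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:design}--\ref{as:K} hold, let $m>\delta_K$, and let $r_n,\omega_n$ be given by \eqref{eq:fixed}. Assume that
\begin{enumerate}
\item[(R1)] $r_n=\mathcal O(1)$ and $m\to\infty$;
\item[(R2)] $\limsup_n\big(\E\lrt(\omega_n)-\E\err(\omega_n)\big)/(2n\sigma^2)<1$.
\end{enumerate}
Then every sequence $\hat\mu\in K$ with $\Delta(\hat\mu)=\smallop(r_n^2)$ satisfies
\begin{align}\label{eq:main_root}
n^{-1/2}\norm{\hat\mu-\mu_0}=(1+\smallop(1))\,r_n+\bigop(m^{-1/2}).
\end{align}
Consequently, for every deterministic sequence $\ell_n\to\infty$,
\begin{align}\label{eq:main}
n^{-1}\norm{\hat\mu-\mu_0}^2=(1+\smallop(1))\,r_n^2+\bigop(\ell_n/m).
\end{align}
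\end{theorem}

Since $\mathfrak L_n\to\infty$, Han's condition $m\gg\mathfrak L_n$ implies $m\to\infty$, and the choice $\ell_n=\mathfrak L_n$ gives \eqref{eq:han}. So Theorem \ref{thm:main} contains \cite[Theorem 2.2]{Han23}. It follows from the next bound.

\begin{theorem}\label{thm:finite}
For every $L\ge1$ there is a constant $C_L>0$ with the following property. Let Assumptions \ref{as:design}--\ref{as:K} hold, let $m>\delta_K$, and suppose that
\begin{align}\label{eq:L}
r_n\le L\sigma,\qquad
\frac{\E\lrt(\omega_n)-\E\err(\omega_n)}{2n\sigma^2}\le1-\frac1L.
\end{align}
Fix $\xi$ with $\abs{\sigma_m/\sigma-1}\le1/C_L$, and put
\begin{align*}
\epsilon_n^2\equiv\frac{\sigma^2}{m}+r_n^2\Big(\frac{\sigma_m}{\sigma}-1\Big)^2.
\end{align*}
Then for every $x\ge1$, with probability at least $1-1/x-C_L/m$ over $X$,
\begin{align}\label{eq:finite}
\big(n^{-1/2}\norm{\mu-\mu_0}-r_n\big)^2\wedge\sigma^2
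\le C_L\big(\Delta(\mu)+x\epsilon_n^2\big)\quad\text{for all }\mu\in K.
\end{align}
\end{theorem}

Theorem \ref{thm:finite} also gives the uniform statement that follows \cite[Theorem 2.2]{Han23}. Fix $L$ and $M_n\to\infty$, and consider all instances satisfying \eqref{eq:L} and $mr_n^2\ge M_n$. Uniformly over these, $m\to\infty$ and $\epsilon_n/r_n\to0$ in probability. So for exact minimizers, $\norm{\hat\mu-\mu_0}^2/(nr_n^2)\to1$ in probability, uniformly.

If $\E\xi_1^4<\infty$, then $\epsilon_n^2=\bigop(1/m)$ under (R1). In that case (R1)--(R2) and $\Delta(\hat\mu)=\bigop(1/m)$ imply
\begin{align}\label{eq:rate}
n^{-1/2}\norm{\hat\mu-\mu_0}=r_n+\bigop(m^{-1/2}).
\end{align}
The question of an optimal error bound is raised in \cite[Section 2.3]{Han23}. The following classical example shows that the order in \eqref{eq:rate} cannot be improved. We do not claim that the tail probability in Theorem \ref{thm:finite} is optimal.

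\begin{example}
Let $K$ be a subspace of dimension $1\le k\le m/2$, and let $\xi$ be Gaussian. Then $\lrt=\err$ and $r_n^2=\sigma^2k/(m-k)$, so \eqref{eq:L} holds with $L=1$. The error $n^{-1/2}\norm{\hat\mu-\mu_0}$ has the law of $\sigma\chi_k/\chi_{m-k+1}$, with independent chi variables, and so has fluctuations of exact order $m^{-1/2}$. For fixed $k$, the ratio $\norm{\hat\mu-\mu_0}^2/(nr_n^2)$ tends in law to $\chi_k^2/k$. Thus the condition $mr_n^2\to\infty$ for this ratio to tend to $1$ cannot be dropped.
\end{example}

\section{Estimation error and LRT at one noise level}\label{sec:seq}

\begin{lemma}\label{lem:proj}
Let $D\subset\R^n$ be non-empty, closed and convex, let $z\in\R^n$, and let $p=\Pi_D(z)$. Then
\begin{align*}
\ip{z}{w-p}\le\norm{p}\,(\norm{w}-\norm{p})\quad\text{for all }w\in D.
\end{align*}
\end{lemma}

\begin{proof}
The projection satisfies $\ip{z-p}{w-p}\le0$, and the Cauchy--Schwarz inequality gives $\ip{p}{w-p}\le\norm p\norm w-\norm p^2$.
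\end{proof}

Dividing $Y,\xi,\mu_0,K,r_n,\omega_n$ by $\sigma$ reduces Theorem \ref{thm:finite} to the case $\sigma=1$. Until the end of its proof we assume $\sigma=1$ and \eqref{eq:L}. Write
\begin{align*}
r\equiv r_n,\qquad s\equiv\sqrt{1+r^2},\qquad R\equiv r+1,
\end{align*}
so that $1\le s\le R\le2L$. In the coordinates $w=(\mu-\mu_0)/\sqrt n$, define
\begin{align*}
K_0\equiv\frac{K-\mu_0}{\sqrt n},\qquad
S\equiv\{w\in K_0:\norm w\le R\},\qquad
q(w)\equiv(\norm w-r)^2.
\end{align*}
The set $S$ is compact and convex, and contains $0$. With $\bar h\equiv h/\sqrt m$, our test point for the AO is
\begin{align*}
p\equiv\Pi_S(s\bar h),\qquad\rho\equiv\norm p.
\end{align*}
The fixed point equation and the non-degeneracy condition enter the proof only through the next lemma.

\begin{lemma}\label{lem:test}
We have
\begin{align*}
\E\rho^2\le r^2,\qquad\E q(p)\le\frac{2s^2}{m},\qquad
\E\ip{\bar h}{p}\le s-\frac1{Ls}.
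\end{align*}
\end{lemma}

\begin{proof}
We first prove the three bounds for $p_0\equiv\Pi_{K_0}(s\bar h)$ and $\rho_0\equiv\norm{p_0}$. Since $\omega_nh=\sqrt n\,s\bar h$,
\begin{align*}
\err(\omega_n)=n\rho_0^2,\qquad
\lrt(\omega_n)=n\big(2s\ip{\bar h}{p_0}-\rho_0^2\big).
\end{align*}
Hence \eqref{eq:fixed} says that $\E\rho_0^2=r^2$, and \eqref{eq:L} gives $s\E\ip{\bar h}{p_0}\le s^2-1/L$. As $\E\rho_0\le r$ and $\rho_0$ is $s$-Lipschitz in $\bar h$, Lemma \ref{lem:poincare} yields
\begin{align*}
\E(\rho_0-r)^2=2r(r-\E\rho_0)\le2\big(r^2-(\E\rho_0)^2\big)=2\var(\rho_0)\le2s^2/m.
\end{align*}

If $\rho_0\le R$, then $p=p_0$. If $\rho<R$, then $p$ is a local, hence global, minimizer of the distance to $s\bar h$ over $K_0$, and again $p=p_0$. Therefore $\rho=\rho_0\wedge R$. This gives $\rho\le\rho_0$ and $q(p)\le q(p_0)$. Finally, $s\ip{\bar h}{p-p_0}\le\rho_0(\rho-\rho_0)\le0$ by Lemma \ref{lem:proj}. So all three bounds pass from $p_0$ to $p$.
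\end{proof}

\section{Proof outline}\label{sec:outline}

From here to the end of Section \ref{sec:proof_finite}, $\xi$ is fixed and all expectations are conditional on it. The letter $C$ denotes constants that depend only on $L$.

Put $e\equiv\xi/\sqrt m$ and $A\equiv\sqrt{n/m}\,X$. Take $\bar g\in\R^m$ and $\gamma\in\R$ so that all the entries of $A,\bar g,\bar h,\gamma$ are independent $\mathcal N(0,1/m)$ variables. The objectives of the PO and the AO are
\begin{align*}
F(w)\equiv\norm{e-Aw},\qquad
f(w)\equiv\big\lVert e+\norm w\,\bar g\big\rVert-\ip{\bar h}{w}.
\end{align*}
Note that $F(w)^2=m^{-1}\norm{Y-X\mu}^2$ for $\mu=\mu_0+\sqrt n\,w$. With $a\equiv(16L)^{-3}$, define the primal, perturbed and dual values
\begin{align*}
\Phi\equiv\min_SF,\qquad
\Psi\equiv\min_S(F-aq),\qquad
\Lambda\equiv\max_{\norm u=1}\min_{w\in S}\ip{u}{e-Aw}.
\end{align*}
By the definition of $\Psi$,
\begin{align}\label{eq:basic}
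a\,q(w)\le\big(F(w)-\Phi\big)+(\Phi-\Psi)\quad\text{for all }w\in S.
\end{align}
Since $\Phi-\Psi\ge0$, the task is to prove $\E\Phi-\E\Psi\le C\epsilon_n^2$. We do so by showing that each of the following quantities is at most the next, up to an error $C\epsilon_n^2$:
\begin{align*}
\E\Phi,\qquad\E\Lambda,\qquad\E f(p),\qquad\E\min_S(f-2aq),\qquad\E\Psi.
\end{align*}
The first step is duality, the second and fourth are Gordon's inequality, and the third rests on Lemma \ref{lem:proj}.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:finite}}\label{sec:proof}

\subsection{Comparing the PO and the AO}

\begin{proposition}\label{prop:compare}
We have
\begin{align*}
\E\Psi\ge\E\min_S(f-2aq)-\frac1{4am},\qquad
\E\Lambda\le\E\min_S(f+aq)+\frac1{4am}.
\end{align*}
\end{proposition}

\begin{proof}
For $w\in S$ and unit vectors $u\in\R^m$, let
\begin{align*}
U_{w,u}\equiv-\ip{u}{Aw}+\gamma\norm w,\qquad
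V_{w,u}\equiv\norm w\ip{u}{\bar g}-\ip{\bar h}{w}.
\end{align*}
Then
\begin{align*}
\E U_{w,u}U_{w',u'}-\E V_{w,u}V_{w',u'}
=\frac1m\big(\norm w\norm{w'}-\ip{w}{w'}\big)\big(1-\ip{u}{u'}\big)\ge0,
\end{align*}
with equality if $w=w'$ or $u=u'$. So Lemma \ref{lem:gordon} applies with either variable as the outer index. Apply it to $(U,V)$ with outer index $w$ and $c=\ip ue-2aq(w)$. Then apply it to $(-U,-V)$ with outer index $u$ and $c=-\ip ue-aq(w)$, and use $\max\min\le\min\max$ on the side of $V$. This gives
\begin{align*}
\E\min_{w\in S}\big\{F(w)+\gamma\norm w-2aq(w)\big\}&\ge\E\min_S(f-2aq),\\
\E\max_{\norm u=1}\min_{w\in S}\big\{\ip{u}{e-Aw}+\gamma\norm w+aq(w)\big\}&\le\E\min_S(f+aq).
\end{align*}
For every $w$,
\begin{align*}
\big\lvert\gamma\norm w-\gamma r\big\rvert\le aq(w)+\frac{\gamma^2}{4a}.
\end{align*}
Hence the first left side is at most $\E[\Psi+\gamma r+\gamma^2/(4a)]$, and the second is at least $\E[\Lambda+\gamma r-\gamma^2/(4a)]$. It remains to use $\E\gamma=0$ and $\E\gamma^2=1/m$.
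\end{proof}

\subsection{Gap analysis for the AO}

\begin{proposition}\label{prop:gap}
If $\abs{\sigma_m-1}\le1/2$, then
\begin{align}
\E\min_S(f-2aq)&\ge\E f(p)-C\epsilon_n^2,\label{eq:gap}\\
\E f(p)&\ge\frac1{2L^2}-\abs{\sigma_m-1}-\frac C{\sqrt m}.\label{eq:positive}
\end{align}
\end{proposition}

\begin{proof}
For $t\in[0,R]$, let $N(t)\equiv\norm{e+t\bar g}$ and $N_0(t)\equiv(\sigma_m^2+t^2)^{1/2}$. Then $1/2\le N_0\le4L$, and
\begin{align}\label{eq:N0}
N_0''=\frac{\sigma_m^2}{N_0^3}\ge16a,\qquad
\abs{N_0(\rho)-s}\le\abs{\rho-r}+\abs{\sigma_m-1}.
\end{align}
In the identity
\begin{align*}
N(t)-N_0(t)=\frac{2t\ip{e}{\bar g}+t^2(\norm{\bar g}^2-1)}{N(t)+N_0(t)},
\end{align*}
the denominator is at least $1/2$ and is $(1+\norm{\bar g})$-Lipschitz in $t$. So $N-N_0$ vanishes at $0$ and is $\zeta$-Lipschitz on $[0,R]$, where
\begin{align*}
\zeta\equiv C(1+\norm{\bar g})\big(\abs{\ip{e}{\bar g}}+\big\lvert\norm{\bar g}^2-1\big\rvert\big).
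\end{align*}
The two factors have fourth moments at most $C$ and $C/m^2$, so $\E\zeta^2\le C/m$.

Let $w\in S$ and $t=\norm w$. Put $Z\equiv\zeta+\abs{N_0'(\rho)-\rho/s}$, which does not depend on $w$. By Lemma \ref{lem:proj}, and then Taylor's formula for $N_0$ at $\rho$,
\begin{align}
f(w)-f(p)&\ge N(t)-N(\rho)-\frac\rho s(t-\rho)\nonumber\\
&\ge8a(t-\rho)^2-Z\abs{t-\rho}\nonumber\\
&\ge4a(t-\rho)^2-\frac{Z^2}{16a}
\ \ge\ 2aq(w)-4aq(p)-\frac{Z^2}{16a}.\label{eq:growth}
\end{align}
The last step uses $q(w)\le2(t-\rho)^2+2q(p)$. Since $N_0'(\rho)=\rho/N_0(\rho)$, \eqref{eq:N0} gives
\begin{align*}
\Big\lvert N_0'(\rho)-\frac\rho s\Big\rvert
=\frac{\rho\,\abs{N_0(\rho)-s}}{sN_0(\rho)}
\le2R\abs{\rho-r}+2\rho\abs{\sigma_m-1}.
\end{align*}
By Lemma \ref{lem:test}, we therefore have $\E Z^2+\E q(p)\le C\epsilon_n^2$. Now \eqref{eq:gap} follows from \eqref{eq:growth}.

For \eqref{eq:positive}, the bound $N(\rho)\ge N_0(\rho)-R\zeta$ and \eqref{eq:N0} show that
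\begin{align*}
f(p)\ge s-\ip{\bar h}{p}-\abs{\sigma_m-1}-\abs{\rho-r}-R\zeta.
\end{align*}
Take expectations, and use Lemma \ref{lem:test} and $s\le2L$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}\label{sec:proof_finite}

The claim is empty for $m<C_L$. By taking $C_L$ large, we may thus assume that $1/m$ and $\abs{\sigma_m-1}$ are as small as we wish in terms of $L$.

\smallskip
\noindent(\textbf{Step 1}). We bound $\E(\Phi-\Psi)$. Use Propositions \ref{prop:compare} and \ref{prop:gap}, the inequality $\min_S(f+aq)\le f(p)+aq(p)$, and Lemma \ref{lem:test}. They give
\begin{align}\label{eq:sandwich}
\E\Lambda\le\E f(p)+\frac Cm,\qquad
\E\Phi\ge\E\Psi\ge\E f(p)-C\epsilon_n^2\ge\beta\equiv\frac1{4L^2}.
\end{align}

Next, $\Phi=\Lambda_+$. Indeed, $\Lambda_+\le\Phi$ by Cauchy--Schwarz. If $\Phi>0$, let $v$ be the projection of $0$ onto the compact convex set $e-AS$. Then $\ip{v}{e-Aw}\ge\norm v^2=\Phi^2$ for all $w\in S$, and the choice $u=v/\norm v$ gives $\Lambda\ge\Phi$.

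As $\Lambda$ is $R$-Lipschitz in the entries of $A$, Lemma \ref{lem:poincare} yields
\begin{align*}
\var(\Phi)+\var(\Lambda_-)+2\E\Phi\cdot\E\Lambda_-=\var(\Lambda)\le R^2/m.
\end{align*}
Since $\E\Phi\ge\beta$, both $\var(\Phi)$ and $\E\Lambda_-=\E\Phi-\E\Lambda$ are at most $C/m$. By \eqref{eq:sandwich} and Chebyshev's inequality,
\begin{align}\label{eq:key}
\E(\Phi-\Psi)\le C\epsilon_n^2,\qquad\Prob(\Phi<\beta/2)\le C/m.
\end{align}

\smallskip
\noindent(\textbf{Step 2}). We claim that
\begin{align}\label{eq:global}
a\big(q(w)\wedge1\big)\le\big(F(w)-\Phi\big)_++(\Phi-\Psi)\quad\text{for all }w\in K_0.
\end{align}
For $w\in S$ this follows from \eqref{eq:basic}. For $w\notin S$, the segment from a minimizer of $F$ over $S$ to $w$ contains a point $w'\in S$ with $\norm{w'}=R$. Then $q(w')=1$, and $F(w')\le F(w)\vee\Phi$ by convexity. So \eqref{eq:basic} at $w'$ gives \eqref{eq:global}.

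By \eqref{eq:key} and Markov's inequality, with probability at least $1-1/x-C/m$ we have both $\Phi-\Psi\le Cx\epsilon_n^2$ and $\Phi\ge\beta/2$. On this event, every $\mu=\mu_0+\sqrt n\,w\in K$ satisfies
\begin{align*}
\big(F(w)-\Phi\big)_+\le\frac{(F(w)^2-\Phi^2)_+}{\Phi}\le\frac{2\Delta(\mu)}\beta,
\end{align*}
because $\Phi\ge\inf_{K_0}F$. Substituting in \eqref{eq:global} proves \eqref{eq:finite}.\qed

\subsection{Proof of Theorem \ref{thm:main}}

By (R1)--(R2), condition \eqref{eq:L} holds for some fixed $L$ and all large $n$. The law of large numbers gives $\sigma_m\to\sigma$ in probability. So the condition on $\xi$ in Theorem \ref{thm:finite} holds with probability tending to $1$, and $\epsilon_n^2=\sigma^2/m+\smallop(r_n^2)$. Let $d_n\equiv n^{-1/2}\norm{\hat\mu-\mu_0}-r_n$. Applying Theorem \ref{thm:finite} and integrating over $\xi$, we get
\begin{align*}
d_n^2\wedge\sigma^2=\bigop(1)\cdot\big(\Delta(\hat\mu)+\epsilon_n^2\big)=\smallop(r_n^2)+\bigop(1/m).
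\end{align*}
The right side is $\smallop(1)$, so the truncation at $\sigma^2$ can be dropped. This proves \eqref{eq:main_root}. To obtain \eqref{eq:main}, square it and use $2r_n/\sqrt m\le r_n^2/\ell_n+\ell_n/m$.\qed

\section{Remaining proof for Section \ref{sec:theory}}\label{sec:remaining}

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
Let $0<\tau_1<\tau_2$, $p_i\equiv\Pi_{K-\mu_0}(\tau_ih)$ and $\rho_i\equiv\norm{p_i}=\err(\tau_i)^{1/2}$. Lemma \ref{lem:proj} gives $\ip{h}{p_2-p_1}\le(\rho_1/\tau_1)(\rho_2-\rho_1)$, and the same with the indices exchanged. Adding the two,
\begin{align*}
\Big(\frac{\rho_1}{\tau_1}-\frac{\rho_2}{\tau_2}\Big)(\rho_2-\rho_1)\ge0.
\end{align*}
If $\rho_2/\tau_2>\rho_1/\tau_1$, then $\rho_2>\rho_1$ and the product is negative. Hence $\delta(\tau)\equiv\E\err(\tau)/\tau^2$ is non-increasing.

The function $\delta$ is continuous by dominated convergence, as $\err(\tau)\le\tau^2\norm h^2$. It is positive, because $\err(\tau)>0$ whenever $\ip{h}{\mu-\mu_0}>0$ for some $\mu\in K$. The bound $\big\lvert\err(\tau)^{1/2}-\norm{\Pi_K(\tau h)}\big\rvert\le2\norm{\mu_0}$ shows that the limit defining $\delta_K$ exists and equals $\lim_{\tau\uparrow\infty}\delta(\tau)$.

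As an equation in $r=r_n$, \eqref{eq:fixed} reads
\begin{align*}
\delta\Big(\sqrt{n(r^2+\sigma^2)/m}\Big)=\frac{mr^2}{r^2+\sigma^2}.
\end{align*}
Both sides are continuous on $[0,\infty)$. The left side is positive and non-increasing with limit $\delta_K$. The right side increases strictly from $0$ to $m$. The claim follows.
\end{proof}

\appendix

\section{Some technical tools}\label{sec:tools}

The first lemma is the Gaussian Poincar\'e inequality \cite[Theorem 3.20]{BLM13}, specialized to Lipschitz functions.

\begin{lemma}\label{lem:poincare}
If $W\sim\mathcal N(0,I_k/m)$ and $\phi:\R^k\to\R$ is $\lambda$-Lipschitz, then $\var(\phi(W))\le\lambda^2/m$.
\end{lemma}

The second is a form of Gordon's inequality \cite{Gor85}. We recall the standard interpolation proof, whose method goes back to \cite{Kah86}.

\begin{lemma}\label{lem:gordon}
Let $I,J$ be compact metric spaces, and let $c:I\times J\to\R$ be continuous. Let $U,V$ be centered Gaussian processes on $I\times J$ with continuous paths and integrable suprema. Suppose that $\E U_{ij}U_{kl}\ge\E V_{ij}V_{kl}$ for all indices, with equality when $i=k$. Then
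\begin{align*}
\E\min_i\max_j(U_{ij}+c_{ij})\ge\E\min_i\max_j(V_{ij}+c_{ij}).
\end{align*}
\end{lemma}

\begin{proof}
By taking finer and finer nets and using dominated convergence, we may assume that $I,J$ are finite. For $b>0$, the function
\begin{align*}
\phi(x)\equiv-\frac1b\log\sum_i\Big(\sum_je^{bx_{ij}}\Big)^{-1}
\end{align*}
is within $b^{-1}\log(\abs I\abs J)$ of $\min_i\max_jx_{ij}$. Its first and second derivatives are bounded, $\partial_{ij}\phi\ge0$, and $\partial_{ij}\partial_{kl}\phi=b\,\partial_{ij}\phi\,\partial_{kl}\phi\ge0$ for $i\ne k$. Take $U,V$ independent, and put $W_t\equiv\sqrt t\,U+\sqrt{1-t}\,V+c$. For $0<t<1$, Gaussian integration by parts gives
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\E\phi(W_t)
=\frac12\sum_{i,j,k,l}\big(\E U_{ij}U_{kl}-\E V_{ij}V_{kl}\big)\E\partial_{ij}\partial_{kl}\phi(W_t)\ge0.
\end{align*}
Thus $\E\phi(U+c)\ge\E\phi(V+c)$. Let $b\to\infty$.
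\end{proof}

\end{document}
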